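\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{exs}[definition]{Examples}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}

\begin{center}
{\Large\bf Longitudinal hypoellipticity for smooth distributions\\ of infinite type\footnote{AMS subject classification: 35H10. Secondary 53C17, 58J60, 58J65. Keywords: smooth distribution, singular foliation, horizontal Laplacian, infinite type, logarithmic estimates, Gevrey classes.}}
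\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The horizontal Laplacian of a smooth distribution on a compact manifold is known to be longitudinally hypoelliptic when finitely many Lie brackets generate all the others. We prove longitudinal regularity without this assumption. Every Gevrey distribution satisfies longitudinal estimates of all orders with only a logarithmic loss. Consequently its Laplacian is longitudinally hypoelliptic as soon as it dominates some positive power, however small, of the logarithm of an elliptic operator. For torus-invariant distributions which span the base and have one orbit, this condition is also necessary. For arbitrary smooth distributions the logarithm is replaced by a subpolynomial weight.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

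A smooth distribution on a compact manifold $M$ is a locally finitely generated module $\cD$ of vector fields. Androulidakis and Kordyukov \cite{AK} attached to it a horizontal Laplacian $\Delta$ and proved that $\Delta$ is essentially self-adjoint. Solutions of $\Delta u=f$ are expected to be regular along the module $\cU(\cD)$ generated by $\cD$ and all its iterated brackets. Theorem C of \cite{AK}, which extends \cite{K}, confirms this when $\cU(\cD)$ is locally finitely generated, that is, when it is a singular foliation.

A finite type assumption of this kind also underlies the work of Rothschild and Stein \cite{RS}, the gradient bounds of Kusuoka and Stroock \cite{KS3}, the leafwise geometry of Street \cite{St}, and the later results of \cite{AK2,AMY}. It is easily destroyed by a flat coefficient. For example, it fails for
\begin{equation}\label{e:KS}
\cD=\langle\partial_x,\ \partial_z,\ e^{-|x|^{-a}}\partial_y\rangle,\qquad a>0,
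\end{equation}
where every bracket with $\partial_x$ produces a new generator.

For such infinitely degenerate operators, it is ordinary $C^\infty$ hypoellipticity that has been studied; see \cite{KS2,Mo,BM,Ch,KoS}. The standard sufficient condition is the superlogarithmic estimate $\|(\log\Lambda)u\|^2\le\delta(\Delta u,u)+C_\delta\|u\|^2$ for all $\delta>0$, where $\Lambda$ is elliptic of order one. The Laplacian of \eqref{e:KS} is $C^\infty$ hypoelliptic exactly when $a<1$ \cite{KS2}. We show that longitudinal hypoellipticity has a much lower threshold. In particular, it holds in \eqref{e:KS} for every $a$.

\subsection*{Methods and results}

Call $u\in L^2(M)$ \emph{longitudinally smooth} if $Y_1\cdots Y_lu\in L^2(M)$ for all $Y_i\in\cU(\cD)$ and all $l$. We say that $\Delta$ is \emph{longitudinally hypoelliptic} if every $u\in\bigcap_k\Dom\Delta^k$ is longitudinally smooth. This is what \cite[Theorem C]{AK} gives on iteration, and it still makes sense when $\cU(\cD)$ is not finitely generated. It implies the usual local regularity statement for solutions (Proposition \ref{p:local}).

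Fix any singular foliation $\cG\supseteq\cD$, with generators $G_1,\dots,G_q$, and put $\Lambda=(1+\sum G_i^*G_i)^{1/2}$. One can always take the module $\cX(M)$ of all vector fields. The regularity of the coefficients is measured by a weight $\varpi$, with $\log\lambda\le\varpi(\lambda)=\lambda^{o(1)}$ (Definition \ref{d:class}). Every smooth pair $\cD\subseteq\cG$ is of class $\varpi$ for some weight. Gevrey data, of any order, are of class $\varpi(\lambda)=2+\log\lambda$. Our first result makes no assumption on the brackets.

\medskip\noindent\textbf{Theorem A} \textit{Let $\cD\subseteq\cG$ be of class $\varpi$. If $u\in\Dom\Delta^k\cap\Dom\varpi(\Lambda)^k$ for all $k$, then $u$ is longitudinally smooth. For any $Y_1,\dots,Y_l\in\cU(\cD)$ there are $C,N$ such that}
\[
\|Y_1\cdots Y_lu\|\le C\big(\|\Delta^Nu\|+\|\varpi(\Lambda)^Nu\|\big).
\]

\noindent\textbf{Theorem B} \textit{Let $\cD\subseteq\cG$ be of class $\varpi$, and suppose that for some $\gamma>0$}
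\begin{equation}\label{e:E}
\|\varpi(\Lambda)^\gamma u\|^2\le C\big((\Delta u,u)+\|u\|^2\big),\qquad u\in C^\infty(M).
\end{equation}
\textit{Then $\Delta$ is longitudinally hypoelliptic.}
\medskip

If $\cU(\cD)$ is a foliation and $\cG=\cU(\cD)$, the subelliptic estimate of \cite{AK} implies \eqref{e:E} for every weight. So the hypothesis of \cite[Theorem C]{AK} is a special case of ours. Corollary \ref{c:explicit} gives an explicit condition on the brackets which implies \eqref{e:E} in infinite type.

For the converse, let $B$ be a closed connected Riemannian manifold, $A$ an $\R^d$-valued $1$-form on $B$, and $f_j:B\to\R^d$ finitely many smooth functions. On $M=B\times\T^d$, let $\cD$ be generated by the fields $Y+A(Y)\cdot\partial_y$, $Y\in\cX(B)$, and $f_j\cdot\partial_y$. On the Fourier mode $k$ its Laplacian is
\[
\Delta_k=(d+ik\cdot A)^*(d+ik\cdot A)+\sum_j|k\cdot f_j|^2 .
\]
Put $g_k=(k\cdot dA,\,k\cdot f_1,\,k\cdot f_2,\dots)$. We assume that $g_k\not\equiv0$ for $k\in\R^d\setminus0$, which says that $\cD$ has one orbit.

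\medskip\noindent\textbf{Theorem C} \textit{For these distributions, longitudinal hypoellipticity implies \eqref{e:E} for some $\gamma>0$, with $\cG=\cX(M)$ and $\varpi(\lambda)=2+\log\lambda$. For Gevrey data the two properties are therefore equivalent.}
\medskip

Examples \ref{exs} show that a power of the logarithm is needed in Theorem A. They also show that the logarithmic estimate is not sufficient for coefficients that are merely smooth. We do not know whether Theorem C extends to all Gevrey distributions with one orbit, and we do not determine the best $N$ in Theorem A.

The proof of Theorem A has four steps.
\begin{enumerate}
\item We construct charts adapted to bounded holomorphic vector fields, with constants that do not depend on their type (\S\ref{s:complex}).
\item We approximate the data by analytic data up to an error $\eps^2$. A three-ball argument then gives a form of Norris' lemma \cite{No} which loses only powers of $\varpi(1/\eps)$ (\S\ref{s:diff}). The argument is modelled on the pluripotential theory of Markov inequalities \cite{PP}.
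\item One integration by parts on Wiener space shows that small paths whose first iterated integrals vanish act almost trivially on the heat kernel (\S\ref{s:null}). The divergence is estimated by counting zeros with Jensen's formula, as in \cite{DF}.
\item Regularity of all orders is then borrowed from the heat kernel of a free nilpotent group, in the spirit of \cite{RS,KS3} (\S\ref{s:proof}).
\end{enumerate}

\noindent\textbf{Notation:} $M$ is compact without boundary and carries a smooth positive density. For functions, $\|\cdot\|$ is the $L^2$ norm. The constants $c,C>0$ may change from line to line. We write $O(\rho^\infty)$ for a quantity which is $O(\rho^p)$ for every $p$.

\section{Smooth distributions and their flows}

\subsection{Longitudinal regularity}

Fix a Riemannian metric on $\cD$ in the sense of \cite{AK}. Take orthonormal frames of local presentations, and multiply them by cut-offs whose squares sum to one. This gives generators $X_1,\dots,X_m$ of $\cD$ with $\Delta=\sum X_j^*X_j$. We write $X^I=X_{j_1}\cdots X_{j_l}$. The longitudinally smooth functions form the space
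\[
H^\infty=\{u\in L^2: X^Iu\in L^2\text{ for all }I\}.
\]
Let $H^{-\infty}$ consist of the finite sums of distributions $X^If$ with $f\in L^2$. When $\cU(\cD)$ is a foliation, these are the intersection and the union of its Sobolev spaces.

\begin{prop}\label{p:local}
Let $\Delta$ be longitudinally hypoelliptic.
\begin{enumerate}
\item For every $I$ there are $C,N$ with $\|X^Iu\|\le C\|(1+\Delta)^Nu\|$.
\item Let $u\in H^{-\infty}$ and let $\Omega\subseteq M$ be open. If $\chi\Delta u\in H^\infty$ for all $\chi\in C_c^\infty(\Omega)$, then $\chi u\in H^\infty$ for all such $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
Item a) is the closed graph theorem. The heat semigroup preserves $C^\infty(M)$, so this space is dense in $\bigcap\Dom\Delta^k=H^\infty$. Hence $u$ extends uniquely to a continuous functional on $H^\infty$, and the functional calculus applies to it. Let $\psi$ be an even Schwartz function with $\psi(0)=1$ and $\hat\psi$ supported near $0$. Put $\psi_1(s)=(1-\psi(s))/s^2$. Then
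\[
u=\psi(\sqrt\Delta)u+\psi_1(\sqrt\Delta)\Delta u .
\]
The first term lies in $H^\infty$. Near a given point of $\Omega$, finite propagation speed lets us replace $\Delta u$ in the second term by some $\chi\Delta u\in H^\infty$.
\end{proof}

\subsection{Weights}

Choose smooth functions with
\[
X_j=\sum_ia_{ji}G_i,\qquad [X_j,G_i]=\sum_kc_{ji}^kG_k .
\]

\begin{definition}\label{d:class}
A \emph{weight} is a function $\varpi(\lambda)=\exp g(\log\lambda)$, $\lambda\ge1$, where $g$ is increasing and concave, $g(x)\ge\log(2+x)$, and $g(x)=o(x)$ as $x\to\infty$.

The pair $\cD\subseteq\cG$, with its metric, is \emph{of class $\varpi$} if the following holds for some choice of $X_j,a_{ji},c^k_{ji}$ and some embedding of $M$ in a torus $\T^\nu$. These data have smooth extensions to $\T^\nu$ which, for every $\lambda\ge1$, lie within $C/\lambda$ in $C^4$ of real trigonometric polynomials of degree at most $C\varpi(\lambda)^C$.
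\end{definition}

Concavity gives $\varpi(\lambda^2)\le\varpi(\lambda)^2$. For smooth data, truncation of the Fourier series needs degree $\lambda^{o(1)}$. A function which is $o(x)$ has a concave majorant which is $o(x)$, so every smooth pair is of some class $\varpi$.

If $M$ and $X_j,a_{ji},c_{ji}^k$ are Gevrey of order $\sigma>1$, they have Gevrey extensions. Their Fourier coefficients are $O(\exp(-c|k|^{1/\sigma}))$, so we may take $\varpi=2+\log$. For $\cG=\cX(M)$ it suffices that $M$ and the $X_j$ be Gevrey.

\subsection{Paths and flows}\label{s:paths}

By a \emph{path} we mean a geometric rough path of finite $5/2$-variation in $\R^{m+1}$ or $\C^{m+1}$. Its \emph{size} $\|\alpha\|$ is its homogeneous $5/2$-variation norm. We use the following standard facts \cite{FV}.
\begin{enumerate}
\item Size is invariant under reparametrisation and reversal, and homogeneous under dilation. It is subadditive, up to a constant, under the concatenation $*$. Also $\|\alpha+k\|\le C(\|\alpha\|+\operatorname{length}k)$. For Brownian motion $w$ on $[0,t]$, with its Stratonovich lift, $\|w\|/\sqrt t$ has Gaussian tails.
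\item Consider $dZ=\sum Y_j(Z)\,d\alpha^j$, with $\|Y_j\|_{C^4}$ and $\|\alpha\|$ bounded. Then $|Z_s-Z_0|\le C\|\alpha\|$. The solution is Lipschitz in the initial point, in the $Y_j$, and under translations of $\alpha$ by paths of bounded length. For smooth fields it depends smoothly on parameters, with uniform bounds. For holomorphic fields the dependence is holomorphic. Linear equations along $Z$, and integrals $\int\sum h_j(Z)\,d\alpha^j$, behave in the same way.
\item Call $\alpha$ \emph{$K$-null} if its iterated integrals of orders $1,\dots,K$ vanish. For smooth data, Taylor's formula then shows that the total increment of $Z$, and the integrals above, are $O(\|\alpha\|^{K+1})$.
\end{enumerate}

Put $\hat X_j=X_j+\frac12\operatorname{div}X_j$, so that $\Delta=-\sum\hat X_j^2+V$ with $V$ smooth. Choose $C_0\ge1$ with $V+C_0>0$, and put $X_0=0$, $\hat X_0=i\sqrt{V+C_0}$. Then
\[
\Delta+C_0=-\sum_{j=0}^m\hat X_j^2,
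\]
and each $\hat X_j$ is skew-symmetric.

For a real path $\alpha$, let $\Phi_\alpha$ be the flow of $dx=\sum X_j\,d\alpha^j$. Put $b_\alpha=\int\sum(\hat X_j1)(x_s)\,d\alpha^j$. The operators $U_\alpha f=e^{b_\alpha}f\circ\Phi_\alpha$ are unitary, and $U_{\alpha*\beta}=U_\alpha U_\beta$. We normalise Brownian motion to have variance $2t$ in each coordinate. Then
\[
P_t:=e^{-t(\Delta+C_0)}=\E\,U_{w|[0,t]} .
\]

Let $\Phi_s$ be the flow up to time $s$. Differentiation gives
\begin{equation}\label{e:B}
\Phi_s^*G_i=\sum_k(B_s)_{ik}G_k,\qquad dB=\sum_jc_j(x_s)B\,d\alpha^j,\quad B_0=1,
\end{equation}
where $c_j=(c_{ji}^k)_{i,k}$. Write $Gf=(G_1f,\dots,G_qf)$. By \eqref{e:B}, for $\|\alpha\|\le1$ the operators $U_\alpha$ are uniformly bounded on $L^p$ and for the norms $\|f\|_p+\|Gf\|_p$. The moment bounds for $B^{-1}$ and $Gb_w$, with the Cauchy--Schwarz inequality, show that $P_t$ is bounded on $\Dom\Lambda$, uniformly for bounded $t$.

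\section{Complex balls}\label{s:complex}

\subsection{Charts for holomorphic vector fields}

Let $Y_1,\dots,Y_m$ be holomorphic vector fields on an open subset of $\C^n$. Their \emph{control distance} $d(z,z')\in[0,\infty]$ is the infimum of the lengths of piecewise linear complex paths $k$ such that the solution of $dZ=\sum Y_j\,dk^j$ joins $z$ to $z'$. Let $\D$ be the unit disc.

The next lemma replaces the charts of \cite{NSW,St}, whose constants depend on relations between brackets. The choice of a point in its proof is Brody's device \cite{Br}.

\begin{lemma}\label{l:chart}
Let $Y_1,\dots,Y_m$ be holomorphic and bounded by $1$ on $\D^n$. There are $l\le n$ and a holomorphic map $\Psi:\D^l\to\D^n$, with $\Psi(0)=0$, such that:
\begin{enumerate}
\item each $Y_j$ is $\Psi$-related to a holomorphic field on $\D^l$ bounded by $C$;
\item $\Psi(\D^l)$ has $d$-diameter at most $C$.
\end{enumerate}
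The constant $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We use maximum norms. For $l=0,1,\dots$ we construct locally biholomorphic maps $\Theta:\D^l\times\D^{n-l}\to\D^n$ fixing $0$. We require that the pull-backs of the $Y_j$ be bounded by $C$, and that every set $\Theta(\D^l\times\{y\})$ have $d$-diameter at most $C$. For $l=0$ take the identity. If we reach $l=n$, we are done.

Work in the coordinates $(x,y)$ given by $\Theta$, and let $Y_j''$ be the $y$-component of $Y_j$. Put
\[
\sigma=\max_j\max_{|x|\le1/2}\big(\tfrac12-|x|\big)|Y_j''(x,0)|\le C.
\]
If $\sigma=0$, all the fields are tangent to $\D^l\times\{0\}$, and we take $\Psi=\Theta(\cdot,0)$. Otherwise let the maximum be attained at $j$ and $x_*$, and put $\varrho=\frac12-|x_*|$. Cauchy's estimates bound $\partial_yY_i''$. Hence, for $|y|\le c\sigma$ and all $i$,
\begin{equation}\label{e:pick}
|Y_i''|\le C\sigma\quad\text{if }|x|\le\tfrac14,\qquad
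|Y_i''|\le C\sigma/\varrho\quad\text{if }|x-x_*|\le\varrho/2 .
\end{equation}

For $|s|,|y|\le c'$, follow $Y_j$ from $(x_*,\sigma y)$ for the complex time $s\varrho$. The trajectory stays in the second region in \eqref{e:pick}. Call the $y$-component of its endpoint $\sigma T(s,y)$. Then $T$ is holomorphic, $|T|\le c$, $T(0,y)=y$ and $|\partial_sT(0,0)|=1$.

Renumber the coordinates so that $|\partial_sT_1(0,0)|=1$. The differential of $(s,y')\mapsto T(s,(0,y'))$ has a uniformly bounded inverse at $0$. By Cauchy's estimates the same holds on a polydisc of fixed radius $c''$. Put
\[
\Theta'(x,s,y')=\Theta\big(x/4,\ \sigma T(c''s,(0,c''y'))\big).
\]
The first bound in \eqref{e:pick} shows that the new pull-backs are bounded. We can join $\Theta(x_*,\sigma(0,c''y'))$ to $\Theta'(x,s,y')$ by one flow of $Y_j$, followed by a move between two points of a set $\Theta(\D^l\times\{y\})$. So the diameters remain bounded.
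\end{proof}

\subsection{The lifted analytic system}\label{s:lift}

From here to the end of \S\ref{s:null}, $\theta>0$ is a small constant and $\rho\to0$. Define $r,t,\eps$ by
\begin{equation}\label{e:param}
r=\rho^{-\theta},\qquad t=\rho^\theta,\qquad\varpi(1/\eps)=r .
\end{equation}
Thus $\log(1/\eps)\le r$ and $\eps=O(\rho^\infty)$. Choose trigonometric approximations $\tilde X_j,\tilde a_{ji},\tilde c_{ji}^k$ with error $O(\eps^2)$ and degree at most $\kappa=Cr^C$. We take $\theta$ so small that $\kappa,r\le\rho^{-1/4}$. By Bernstein's inequality, the approximations are bounded in $C^4$ on the strip $\{|\operatorname{Im}x|<1/\kappa\}$, uniformly in $\rho$.

On the product of this strip with $\C^q$ consider
\[
H_j=\tilde X_j+\sum_{i,k}\tilde c_{ji}^k(x)\,\xi_k\,\partial_{\xi_i},\qquad
h_j(x,\xi)=\sum_i\tilde a_{ji}(x)\,\xi_i,\qquad1\le j\le m .
\]
Let $d$ be the control distance of the $H_j$, and put
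\[
\omega(z,s)=\sup_{d(z,z')<s}\ \max_j|h_j(z')| .
\]
For real $x$ and $s\le c/\kappa$, the function $\xi\mapsto\omega((x,\xi),s)$ is a seminorm bounded by $C|\xi|$.

\begin{cor}\label{c:rough}
Let $z$ be real and let $\alpha$ be a complex path with $0<\|\alpha\|\le c/\kappa$. The solution of $dZ=\sum H_j\,d\alpha^j$, $Z_0=z$, satisfies
\[
d(z,Z_s)<C\|\alpha\|,\qquad
\Big|\int\sum_j h_j(Z)\,d\alpha^j\Big|\le C\|\alpha\|\,\omega(z,C\|\alpha\|).
\]
\end{cor}

\begin{proof}
By homogeneity assume $|\xi|\le1$. Put $s_0=C_1\|\alpha\|$, with $C_1$ a large constant. Rescale the polydisc of radius $1/(2\kappa)$ about $z$ to unit size, and apply Lemma \ref{l:chart} to the fields $s_0H_j$. In the resulting chart, the solution driven by $\alpha/s_0$ stays in $\frac12\D^l$. This gives the first bound. The functions $h_j\circ\Psi$ are bounded by $\omega(z,Cs_0)$ on $\D^l$. Cauchy's estimates and fact b) of \S\ref{s:paths} give the second bound.
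\end{proof}

\section{The lifted diffusion}\label{s:diff}

In this section $Z$ solves $dZ=\sum H_j(Z)\circ dw^j$ from a real initial point. We write $\langle h_j\rangle_J$ for the mean of $h_j(Z_s)$ over a time interval $J$. We show that a few such means control the $h_j$ on a whole complex ball about $Z_t$.

\subsection{One scale}

Given a level $\ell>0$, put $\Gamma(z,s)=\log^+(\omega(z,s)/\ell)$.

\begin{lemma}\label{l:one}
Given $A\ge1$ and $\eta>0$, there are $A'>A$ and $\vartheta>0$, independent of $\rho$, $\theta$ and $\ell$, with the following property. Suppose that $A's\le c/\kappa$ and
\begin{equation}\label{e:calm}
0<\Gamma(z,A's)\le(1+\vartheta)\,\Gamma(z,As).
\end{equation}
Start $Z$ at $z$. Let $a$ be uniform on $[\frac14,\frac12]$ and independent of $w$, and put $J=[a^2s^2/2,\,a^2s^2]$. Then
\[
\PP\big(\max_j|\langle h_j\rangle_J|\le\ell\big)\le\eta .
\]
\end{lemma}

\begin{proof}
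Choose a complex path $k$ on $[0,1]$, of speed at most $2A$ and constant on $[\frac12,1]$, such that $sk$ steers $z$ to a point where $\log^+(\max|h_j|/\ell)\ge(1-\vartheta)\Gamma(z,As)$. Let $w$ be Brownian motion on $[0,1]$. Drive the system by
\[
s\,(aw+\tau_1\operatorname{Re}k+\tau_2\operatorname{Im}k),\qquad(a,\tau_1,\tau_2)\in2\D^3 .
\]
Suppose that $\|w\|\le W$, and put $A'=C(W+A)$. By Corollary \ref{c:rough}, all these solutions stay at distance less than $A's$ from $z$. Therefore
\[
\psi(a,\tau)=\Gamma(z,A's)^{-1}\log^+\big(\max_j|\langle h_j\rangle_{[1/2,1]}|/\ell\big)
\]
is plurisubharmonic, with $0\le\psi\le1$ and $\psi(0,1,i)\ge1-2\vartheta$.

A subharmonic function $v\le0$ on $2\D$ satisfies $\int_{-1}^1|v|\le C|v(\zeta)|$ for $|\zeta|\le1$. This follows from the Riesz representation and Harnack's inequality. Apply it to $\psi-1$ in each variable in turn. We find that $\{\psi=0\}\cap[-1,1]^3$ has measure at most $C\vartheta$.

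Now take $a\in[\frac14,\frac12]$ and $\tau\in[0,1]^2$. After a linear change of time, the driving path is Brownian motion on $[0,a^2s^2]$, translated by a Cameron--Martin path of norm at most $CA$. Use the Cameron--Martin formula and the Cauchy--Schwarz inequality, and average in $(a,\tau)$. The probability in the statement is then at most
\[
e^{CA^2}\big(\PP(\|w\|>W)+C\vartheta\big)^{1/2}.
\]
Choose $W$ large and $\vartheta$ small.
\end{proof}

\subsection{One covector}

Fix $x\in M$, and let $Z=Z^\xi$ start at $(x,\xi)$ and run for time $t$. Let $L$ be the largest integer with $4^{qL}\le\rho^{-1/2}$. For $0\le i\le2qL$ put
\[
\rho_i=2^i\rho\le\rho^{1/2},\qquad s_i=t-\rho_i^2,\qquad
J_i=[s_i+a_i^2\rho_i^2/2,\ s_i+a_i^2\rho_i^2].
\]
Here the $a_i$ are uniform on $[\frac14,\frac12]$, independent of each other and of $w$. Thus $J_i\subset[s_i,s_{i-1}]$ for $i\ge1$, and time runs in the direction of decreasing $i$.

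For $b=1,\dots,q$ put $i_b=2(q-b)L$ and $I_b=\{i_b+1,\dots,i_b+L\}$. Define random Euclidean norms on $\R^q$ by
\[
N_b(\xi)^2=\eps^2|\xi|^2+\sum_{i\in I_1\cup\dots\cup I_b}\ \sum_j|\langle h_j\rangle_{J_i}|^2,\qquad0\le b\le q .
\]

\begin{lemma}\label{l:many}
For every $p$ there is $C_p$, independent of $\theta$, such that the following holds for small $\rho$. Let $\xi$ be a unit vector which depends only on $w|[0,s_{i_b+L}]$ and on the $a_i$ with $i>i_b+L$. Then
\[
\PP\big(\|w\|\le1,\ \omega(Z_t,\rho_{i_b})>e^2N_b(\xi)\big)\le r^{C_p}2^{-pL}.
\]
\end{lemma}

\begin{proof}
On this event there is a level $\ell=\eps e^k$, with $k$ an integer in $[0,Cr]$, such that
\begin{equation}\label{e:bad}
\max_j|\langle h_j\rangle_{J_i}|\le\ell\quad\text{for all }i\in I_b,\qquad\Gamma(Z_t,\rho_{i_b})\ge1 .
\end{equation}
So we may fix $\ell$. Take $\eta=2^{-3p}$, a constant $A$ to be chosen below, and $A',\vartheta$ from Lemma \ref{l:one}. Call $i\in I_b$ \emph{calm} if \eqref{e:calm} holds with $z=Z_{s_i}$ and $s=\rho_i$. Call it \emph{far} if $d(Z_{s_i},Z_t)>(A-1)\rho_i$.

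\emph{Calm indices.} Whether $i$ is calm is known at time $s_i$. If it is, the $i$-th condition in \eqref{e:bad} has conditional probability at most $\eta$. So the probability that \eqref{e:bad} holds and at least $L/3$ indices are calm is at most $\eta^{L/3}=2^{-pL}$.

\emph{Far indices.} Put $W_i=\|w|[s_i,s_{i-1}]\|/\rho_i$ for $i\in I_b$, and $W_{i_b}=\|w|[s_{i_b},t]\|/\rho_{i_b}$. These variables are independent and have uniformly Gaussian tails. Suppose that $W_j\le A_02^{(i-j)/2}$ for $i_b\le j\le i$. Then Corollary \ref{c:rough} gives
\[
d(Z_{s_i},Z_t)\le C\sum_{j=i_b}^iW_j\rho_j\le CA_0\rho_i .
\]
Take $A=CA_0+1$. The number of far indices is then at most $\sum_jn_j$, where $n_j=\#\{k\ge0:W_j>A_02^{k/2}\}$. Choose $A_0$ so large that $\E\,2^{(3p+6)n_j}\le2$. At least $L/3$ indices are far with probability at most $2^{L+1}2^{-(p+2)L}\le2^{-pL}$.

\emph{The other indices.} If $i$ is not far, then
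\[
\Gamma(Z_t,\rho_i)\le\Gamma(Z_{s_i},A\rho_i)\le\Gamma(Z_{s_i},A'\rho_i)\le\Gamma(Z_t,2A'\rho_i).
\]
On our event, $\Gamma(Z_t,\cdot)$ is nondecreasing and lies between $1$ and $Cr$ at all these radii. If $i$ is neither far nor calm, it grows by a factor $1+\vartheta$ between $\rho_i$ and $2A'\rho_i$. Hence there are at most $C_p'\log r$ such indices.

If $C_p'\log r\le L/3$, one of the two unlikely events above must occur. Otherwise the asserted bound exceeds $1$ for suitable $C_p$.
\end{proof}

\subsection{All covectors}

A net of covectors would have $e^{Cr}$ points, far too many for Lemma \ref{l:many}. We test only $q$ successive bases.

\begin{lemma}\label{l:norms}
Let $N_0\le\dots\le N_q\le N$ be norms on $\R^q$, and let $K\ge1$. Suppose that $\max(N/N_b)\le K\max(N_{b+1}/N_b)$ for all $b<q$. Then $N\le(7K)^qN_q$.
\end{lemma}

\begin{proof}
Put $K_b=(7K)^b$. We show by induction that $N\le K_bN_b$ on some subspace $S$ of dimension $b$. Let $\xi$ maximise $N_{b+1}/N_b$, with maximum $\beta$. If $\beta\le2K_b$, then $N\le2KK_bN_b$ everywhere and we are done.

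Otherwise $\xi\notin S$, and $N(\xi)\le KN_{b+1}(\xi)$. For $s\in S$ and $\zeta=s+\xi$ we have
\[
N(s)\le K_bN_b(s)\le K_bN_{b+1}(\zeta)+\tfrac12N_{b+1}(\xi),\qquad
N_{b+1}(\xi)\le N_{b+1}(\zeta)+N(s).
\]
Hence $N_{b+1}(\xi)\le4K_bN_{b+1}(\zeta)$ and $N(s)\le3K_bN_{b+1}(\zeta)$. So $N\le K_{b+1}N_{b+1}$ on $S+\R\xi$.
\end{proof}

\begin{prop}\label{p:all}
Fix $p$. If $\theta$ is small enough, then for small $\rho$ and every $x\in M$, with probability at least $1-\rho^p$,
\[
\omega(Z_t^\xi,\rho)\le\rho^{-1}N_q(\xi)\qquad\text{for all }\xi\in\R^q .
\]
\end{prop}

\begin{proof}
Note that $2^{-L}\le2\rho^{1/(4q)}$. Outside an event of probability $O(\rho^\infty)$ we have $\|w\|\le1$ and, by Corollary \ref{c:rough},
\[
d(Z_s,Z_t)<\rho_{i_b}\qquad\text{for }b<q,\quad s_{i_b-L}\le s\le t .
\]
The means over the blocks after $I_b$ are then bounded by $\omega(Z_t,\rho_{i_b})$.

For each $b$, apply Lemma \ref{l:many} to the directions of the $N_{b-1}$-orthonormal basis given by the Gram--Schmidt process. We take the exponent in that lemma large, and then $\theta$ small. Put $N(\xi)=N_q(\xi)+\omega(Z_t^\xi,\rho)$. With the required probability, $N\le CL\,N_b$ on this basis for every $b$. So Lemma \ref{l:norms} applies with $K=CL$, and $(CL)^q\le\rho^{-1}$.
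\end{proof}

\section{The action of null paths}\label{s:null}

\subsection{Integration by parts}

\begin{lemma}\label{l:var}
Let $F=F_1/F_2$, where $F_1,F_2$ are holomorphic near $2\overline\D$, real on the real axis and bounded by $e^r$, with $r\ge1$. Suppose that $|F_2|\ge e^{-r}$ on $[-1,1]$. Then
\[
\int_{-1}^1|F'|\,1_{\{|F|\le2\}}\le Cr .
\]
\end{lemma}

\begin{proof}
For $|y|\le2$, apply Jensen's formula to $F_1-yF_2$. The equation $F=y$ has at most $C(r+\log^+|y-F(0)|^{-1})$ solutions in $[-1,1]$. Integrate this bound in $y$.
\end{proof}

\begin{prop}\label{p:null}
For every $p$ there are $K$ and $\theta$ such that, for small $\rho$ and every real $K$-null path $\alpha$ with $\|\alpha\|\le\rho^2$,
\[
\|P_t(U_\alpha-1)f\|_\infty\le\rho^p\big(\|f\|_\infty+\eps\|Gf\|_\infty\big),\qquad f\in C^\infty(M).
\]
\end{prop}

\begin{proof}
\emph{Step 1: contraction of the path.} For $0\le\tau\le1$, variation of constants and \eqref{e:B} give
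\begin{equation}\label{e:homot}
\partial_\tau U_{\tau\alpha}=(R_\tau\cdot G+\beta_\tau)U_{\tau\alpha},\qquad
R_\tau\cdot\xi=\int\sum_{i,j}a_{ji}(x_s)(B_s\xi)_i\,d\alpha^j .
\end{equation}
Here $(x_s,B_s)$ is driven by $\tau\alpha$, and $\beta_\tau=(\partial_\tau-R_\tau\cdot G)b_{\tau\alpha}$. Since $\alpha$ is $K$-null, $\beta_\tau=O(\rho^{2K})$.

Replacing the data by their approximations changes $R_\tau$ by $O(\eps^2)$. The new function is given by $\tilde R_\tau(y)\cdot\xi=\int\sum h_j(Z)\,d\alpha^j$, with $Z_0=(y,\xi)$. It is bounded and holomorphic for $|\tau|\le c/\rho$ and $|\operatorname{Im}y|<1/(2\kappa)$, and it vanishes to order $K$ at $\tau=0$. For real $y$, Corollary \ref{c:rough} gives $|\tilde R_\tau(y)\cdot\xi|\le\omega((y,\xi),\rho)$. By Cauchy's estimates in $\tau$,
\begin{equation}\label{e:series}
R_\tau=\sum_{K\le k\le2r}(\rho\tau/c)^kR^{k}+O(\eps^2),\qquad
|R^{k}(y)\cdot\xi|\le\omega((y,\xi),\rho).
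\end{equation}
The $R^k$ are real, and they extend boundedly and holomorphically to the smaller strip.

\emph{Step 2: a cut-off on Wiener space.} Fix $x\in M$. Let $(x_s,B_s)$ and $(\tilde x_s,\tilde B_s)$ be the exact and the approximate solutions driven by $w$. On bounded sets of paths they differ by $O(\eps^2)$.

For $i\in\bigcup I_b$ and $1\le j\le m$, let $\mathbf e$ be the path whose derivative is $1_{J_i}/|J_i|$ times the $j$-th unit vector. There are at most $Cr$ such paths. Each has length $1$ and Cameron--Martin norm at most $C/\rho$. Define $v_{\mathbf e}\in\R^q$ by $v_{\mathbf e}\cdot\xi=\langle h_j\rangle_{J_i}$, and put
\begin{gather*}
\sigma=\eps^2+\sum_{\mathbf e}v_{\mathbf e}v_{\mathbf e}^T,\qquad u_k=\tilde B_t^TR^k(\tilde x_t),\\
Q=\sum_ku_k\cdot\sigma^{-1}u_k,\qquad A_{\mathbf ek}=v_{\mathbf e}\cdot\sigma^{-1}u_k .
\end{gather*}
Then
\begin{equation}\label{e:solve}
|A_{\mathbf ek}|\le\sqrt Q,\qquad\Big|u_k-\sum_{\mathbf e}A_{\mathbf ek}v_{\mathbf e}\Big|=\eps^2|\sigma^{-1}u_k|\le\eps\sqrt Q .
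\end{equation}
We have $\xi\cdot\sigma\xi=N_q(\xi)^2$. So $Q\le2r\rho^{-2}\le\rho^{-4}$ on the event of Proposition \ref{p:all}.

Let $n(w)$ be the inhomogeneous rough path norm of $w$. Let $\chi_0$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi=\chi_0(\rho^4Q)\chi_0(n(w))$ and
\[
Tf(x)=\E\big[\chi\,e^{b_w}f(x_t)\big].
\]
Proposition \ref{p:all}, with exponent $2p+2$, fixes $\theta$ and gives
\begin{equation}\label{e:T}
|P_tf(x)-Tf(x)|\le C\rho^{p+1}\|f\|_\infty .
\end{equation}

\emph{Step 3: the divergence.} Fix the $a_i$ and consider a line $w+s\mathbf e$. The part of it where $n\le2$ has diameter at most $4$. Near this part, $n$ and $e^{b_w}$ are bounded and uniformly Lipschitz.

Cover this part by $C\kappa$ intervals of length $c/\kappa$. On the doubled discs about these intervals, $\tilde x$ stays in the smaller strip. So $Q$ and $A_{\mathbf ek}$ are quotients of holomorphic functions bounded by $e^{Cr}$. Their denominator $\det\sigma$ is at least $\eps^{2q}\ge e^{-2qr}$ for real $s$.

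Apply Lemma \ref{l:var} to $\rho^4Q$ and $\rho^2A_{\mathbf ek}$. The function $F=\chi e^{b_w}A_{\mathbf ek}$ is bounded by $C\rho^{-2}$, and its total variation on the line is at most $C\kappa r\rho^{-2}$. The conditional Gaussian density of $s$ is at most $C/\rho$. Integration by parts on these lines therefore gives
\begin{equation}\label{e:ibp}
\big|\E\big[F\,\partial_{\mathbf e}(f(x_t))\big]\big|\le C\kappa r\rho^{-3}\|f\|_\infty .
\end{equation}

Put $g=G(f\circ\Phi_w)(x)$. On the support of $\chi$ we have $|g|\le C\|Gf\|_\infty$ and, by \eqref{e:B},
\[
\partial_{\mathbf e}(f(x_t))=(v_{\mathbf e}+O(\eps^2))\cdot g,\qquad
(R^k\cdot Gf)(x_t)=(u_k+O(\kappa\eps^2))\cdot g .
\]
Together with \eqref{e:solve} and \eqref{e:ibp}, this yields
\begin{equation}\label{e:TR}
|T(R^k\cdot Gf)(x)|\le\rho^{-5}\big(\|f\|_\infty+\eps\|Gf\|_\infty\big).
\end{equation}

To conclude, replace $P_t$ by $T$ using \eqref{e:T}, and integrate \eqref{e:homot} over $\tau\in[0,1]$. Insert \eqref{e:series} with $K\ge p+7$, and apply \eqref{e:TR} to $U_{\tau\alpha}f$.
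\end{proof}

\subsection{The estimate in $L^2$}

\begin{cor}\label{c:null}
For every $p$ there are $K,\theta,C$ such that, for small $\rho$ and every real $K$-null path with $\|\alpha\|\le\rho^2$,
\[
\|(U_\alpha-1)P_tv\|\le C\big(\rho^p\|v\|+\eps\|\Lambda v\|\big),\qquad v\in\Dom\Lambda .
\]
\end{cor}

\begin{proof}
Put $\hat G_i=G_i+\frac12\operatorname{div}G_i$ and $J=\int\varphi(a)\exp(\eps a\cdot\hat G)\,da$, where $\varphi\in C_c^\infty(\R^q)$ is an even probability density. The operator $J$ is self-adjoint and uniformly bounded on $L^1$ and $L^\infty$. Also $\|(1-J)u\|\le C\eps\|\Lambda u\|$.

Let $\Phi$ be the time one flow of $b\cdot G$. By variation of constants, $\partial_b(f\circ\Phi)$ equals a smooth matrix $1+O(|b|)$ times $G(f\circ\Phi)$; compare \cite{AS}. Inverting this matrix and integrating by parts in $a$ gives $\eps\|GJf\|_\infty\le C\|f\|_\infty$.

By Proposition \ref{p:null}, the operator $P_t(U_\alpha^{-1}-1)J$ has norm $O(\rho^{2p})$ on $L^\infty$. It is uniformly bounded on $L^1$. By interpolation, its adjoint $J(U_\alpha-1)P_t$ has norm $O(\rho^p)$ on $L^2$. The remaining term $(1-J)(U_\alpha-1)P_tv$ is $O(\eps\|\Lambda v\|)$.
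\end{proof}

\section{Longitudinal hypoellipticity}\label{s:proof}

\subsection{Proof of Theorem A}

Let $u$ be as in the statement. Fix a word $I=(j_1,\dots,j_l)$ and put $p=6(l+1)$. Take $K$ and $\theta$ from Corollary \ref{c:null}, and $r,t,\eps$ from \eqref{e:param}. All errors below are measured in $L^2$.

\emph{Step 1: null paths almost fix $u$.} Let $v$ be the spectral projection of $u$ to $\{\Lambda\le\eps^{-1/2}\}$. Since $\varpi(\eps^{-1/2})\ge r^{1/2}$, both $\|u-v\|$ and $\eps\|\Lambda v\|$ are $O(\rho^\infty)$. Moreover $(1-P_t)^ku=O(t^k)$ for every $k$.

Take $k\ge p/\theta$. Up to $O(\rho^p)$, the function $P_su$ is then a fixed linear combination of the $P_tP_{s+jt}v$, $0\le j<k$. Corollary \ref{c:null} gives
\begin{equation}\label{e:fix}
(U_\alpha-1)P_su=O(\rho^p),
\end{equation}
uniformly in $s\in[0,1]$ and in $K$-null paths of size at most $\rho^2$.

\emph{Step 2: passage to a nilpotent group.} Put $h=\rho^3$. In the same way, $u=P_{h^2}u'+O(\rho^p)$, where $u'$ is a fixed linear combination of functions $P_{jh^2}u$.

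Let $\mathsf N$ be the free nilpotent group of step $K$ on $m+1$ generators. The iterated integrals of a path $\alpha$, up to order $K$, form its signature $S(\alpha)\in\mathsf N$. The map $S$ is multiplicative. For $g\in\mathsf N$, choose measurably a path $\gamma_g$ of almost minimal length with signature $g$. Then $\|\gamma_{S(\alpha)}\|\le C\|\alpha\|$ \cite{FV}. For Brownian motion on $[0,1]$, the law of $S(w)$ is the heat kernel $\mathsf k$ of $\mathsf N$, which is a Schwartz function \cite{FS}.

For $s\in\R^l$, let $\beta(s)$ be the concatenation of segments of signed lengths $s_1,\dots,s_l$ in the directions $j_1,\dots,j_l$. Put
\[
F(s)=U_{\beta(s)}u=e^{s_1\hat X_{j_1}}\cdots e^{s_l\hat X_{j_l}}u .
\]
For $|s|\le1$ we have $F(hs)=\E\,U_{h(\beta(s)*w)}u'+O(\rho^p)$.

Let $g=S(\beta(s))S(w)$. The reverse of $h\gamma_g$, followed by $h(\beta(s)*w)$, is $K$-null. Its size is at most $\rho^2$ unless $\|w\|\ge c/\rho$, an event of probability $O(\rho^\infty)$. By \eqref{e:fix} and unitarity,
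\begin{equation}\label{e:nil}
F(hs)=\int_{\mathsf N}\mathsf k\big(S(\beta(s))^{-1}g\big)\,U_{h\gamma_g}u'\,dg+O(h^{2l+2}).
\end{equation}
The integral is an $L^2$-valued function of $s$. Each of its derivatives is bounded independently of $h$.

\emph{Step 3: conclusion.} Expand the integral in \eqref{e:nil} to order $2l+1$ on $|s|\le h$, and put $\delta=h^2$. For every small $\delta$ we obtain an $L^2$-valued polynomial $F_\delta$, of degree at most $2l+1$, with
\[
F(s)-F_\delta(s)=O(\delta^{l+1}),\qquad|s|\le\delta .
\]
Let $c_\delta$ be its coefficient of $s_1\cdots s_l$. Comparing $F_\delta$ with $F_{\delta/2}$ gives $c_\delta-c_{\delta/2}=O(\delta)$. So $c_{2^{-n}}$ converges in $L^2$.

For $\phi\in C^\infty(M)$, the function $(F(s),\phi)$ is smooth. Comparing $(F_\delta,\phi)$ with its Taylor polynomial shows that the limit is the distribution $\hat X_{j_1}\cdots\hat X_{j_l}u$. Since $I$ is arbitrary, $u\in H^\infty$. The estimate follows from the closed graph theorem. \qed

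\subsection{Proof of Theorem B}

Let $\Pi_\lambda$ be the spectral projection to $\{\Lambda>\lambda\}$. We use \eqref{e:E} and the boundedness of $P_t$ on $\Dom\Lambda$. For $t\le1$ they give the operator bounds
\[
\|\Pi_\lambda P_t\|\le Ct^{-1/2}\varpi(\lambda)^{-\gamma},\qquad
\|\Pi_{\lambda'}P_t(1-\Pi_\lambda)\|\le C\lambda/\lambda' .
\]
Insert the projections at the thresholds $\lambda^{1+j/k}$, $0<j<k$, between the factors of $P_t^k$. With $t=\varpi(\lambda)^{-\gamma}$ we obtain
\[
\|\Pi_{\lambda^2}P_{kt}\|\le C_k\big(\varpi(\lambda)^{-k\gamma/2}+\lambda^{-1/k}\big)\le C_k'\,\varpi(\lambda)^{-k\gamma/2}.
\]
Let $u\in\bigcap\Dom\Delta^k$. Then $(1-P_{kt})^ku=O(t^k)$, so $\|\Pi_{\lambda^2}u\|=O(\varpi(\lambda^2)^{-k\gamma/4})$ for every $k$. Hence $u$ lies in the domain of every power of $\varpi(\Lambda)$, and Theorem A applies. \qed

\subsection{A condition on the brackets}

\begin{cor}\label{c:explicit}
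Let $M$ and the $X_j$ be Gevrey, and put $n=\dim M$. Fix $l$, and let $\phi$ be the sum of the squared determinants of all $n$-tuples of brackets of length at most $l$. Suppose that every point has a neighbourhood $\Omega$ for which
\[
\sup_{x\in\Omega}\int_{-1}^1\big|\log\phi(e^{sX}x)\big|^\gamma\,ds<\infty
\]
for some $X\in\cD$ and $\gamma>0$. Then $\Delta$ is longitudinally hypoelliptic.
\end{cor}

For instance, the hypothesis holds if $\phi\ge c\exp(-\operatorname{dist}(\cdot,S)^{-a})$, where $S$ is a hypersurface transverse to $\cD$ and $a$ is arbitrary. Compare \cite{BM}, where $C^\infty$ hypoellipticity is obtained for small $a$.

\begin{proof}
By compactness we may use a single $\gamma$. Put $\mathcal E(v)=(\Delta v,v)+\|v\|^2$. The one-dimensional Sobolev inequality along $X$ gives $\int|\log\phi|^\gamma|v|^2\le C\mathcal E(v)$.

By Cramer's rule, $\phi\,\cX(M)$ lies in the module generated by the brackets of length at most $l$. Kohn's lemma \cite{Ko} bounds $\|Yv\|^2_{H^{c-1}(M)}$ by $C\mathcal E(v)$ for every such bracket $Y$. So $\|\phi v\|_{H^c(M)}^2\le C\mathcal E(v)$ for some $c>0$.

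Let $u_j$ be the Littlewood--Paley pieces of $u$. Pointwise, $j^\gamma\le C(|\log\phi|^\gamma+2^{2cj}\phi^2)$. Therefore
\[
\sum_j j^\gamma\|u_j\|^2\le C\sum_j\mathcal E(u_j)\le C\mathcal E(u).
\]
This is \eqref{e:E}, with exponent $\gamma/2$, for $\cG=\cX(M)$ and $\varpi=2+\log$.
\end{proof}

\section{The converse and examples}

\subsection{Proof of Theorem C}

Let $\cD$ be as in Theorem C, and assume that $\Delta$ is longitudinally hypoelliptic.

\emph{Step 1: real frequencies.} Let $\psi$ be an even Schwartz function with $\hat\psi$ supported near $0$. Proposition \ref{p:local} gives $\|X^I\psi(\delta\sqrt\Delta)\|\le C\delta^{-2N}$ for $\delta\le1$. By finite propagation speed the same bound holds on $B\times\R^d$.

Choose $\psi=1+O(s^{2N+2})$, and apply this bound also to $s^{-2N-2}(\psi(s/2)-\psi(s))$. A dyadic telescoping sum transfers Proposition \ref{p:local} a) to $B\times\R^d$. By Plancherel's theorem and continuity, it then holds for $\Delta_k$, uniformly in $k\in\R^d$.

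The components of $g_k$ and of its derivatives are the Fourier multipliers of vertical fields in $\cU(\cD)$. The inequalities of Kato and Sobolev thus give, for each $l$ and with a new $N$,
\begin{equation}\label{e:sup}
\big\||\nabla^lg_k|\,v\big\|_\infty+\big\|\nabla|v|\big\|_\infty\le C\|(1+\Delta_k)^Nv\|,\qquad k\in\R^d .
\end{equation}

\emph{Step 2: a Markov inequality.} We claim that, for some $N$ and all small balls $\Omega\subset B$ of radius $\delta$,
\begin{equation}\label{e:markov}
\sup_\Omega|\nabla g_k|\le C\delta^{-N}\sup_\Omega|g_k| .
\end{equation}
By homogeneity in $k$, it suffices to bound the left side when $|g_k|\le1$ on $\Omega$. Choose the Coulomb gauge $k\cdot A=d\varphi+a$ on $\Omega$, so that $d^*a=0$ and $|a|\le C$.

Let $(x_s,y_s)$ be the diffusion on $B\times\R^d$ generated by $-\Delta$. Start it over a point $x\in\Omega$ at distance $\varrho$ from $\partial\Omega$, and put $t=\delta^2$. When $x_s\in\Omega$, set
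\[
S_s=k\cdot(y_s-y_0)-\varphi(x_s)+\varphi(x).
\]
Until the first exit from $\Omega$, this is a martingale with quadratic variation at most $Cs$. By Hopf's lemma, there is no exit before time $t$ with probability at least $c\varrho$. For $W=C\varrho^{-1/2}$, Chebyshev's inequality gives $\PP(x_t\in\Omega,\ |S_t|\le W)\ge c\varrho/2$.

Put $b=|\nabla^lg_k(x)|$. Applying \eqref{e:sup} at the frequency $\tau k$ gives
\[
\big|\E[e^{i\tau S_t};\,x_t\in\Omega]\big|
=\big|e^{-t\Delta_{\tau k}}(1_\Omega e^{-i\tau\varphi})(x)\big|
\le\min\Big(1,\frac{C\delta^{-N}}{|\tau|\,b}\Big).
\]
Integrate against $W(1-W|\tau|)_+$, whose Fourier transform is nonnegative and at least $c$ on $[-W,W]$. We obtain $\varrho\le CW(\delta^{-N}/b)^{1/2}$, that is,
\[
|\nabla^lg_k(x)|\le C_l\,\delta^{-N_l}\varrho^{-3}.
\]
The exponent $3$ does not depend on $l$. Use this bound for $l\le5$, and integrate four times along radii from the centre. This proves \eqref{e:markov}.

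\emph{Step 3: the lowest eigenvalue.} Apply Gronwall's inequality in the radius to \eqref{e:markov}, and then use a finite chain of balls of fixed radius. For every small ball $\Omega$ of radius $\delta$ we get
\begin{equation}\label{e:uc}
c|k|\le\sup_B|g_k|\le\exp(C\delta^{-N})\sup_\Omega|g_k| .
\end{equation}
Let $v$ be a normalised eigenfunction of $1+\Delta_k$, with eigenvalue $\lambda$. By \eqref{e:sup}, $|v|\ge c$ on some ball of radius $c\lambda^{-N}$, and $|g_k|\le C\lambda^N$ on that ball. Now \eqref{e:uc} gives $\log|k|\le C\lambda^{N'}$.

Hence $(\log(2+|k|))^{2\gamma}\le C(1+\Delta_k)$ for some $\gamma\in(0,\frac12]$. Finally, $\Lambda^2\le C(1+\Delta_k+|k|^2)$ on the mode $k$. The operator monotonicity of $(2+\frac12\log s)^{2\gamma}$ then gives \eqref{e:E}. For Gevrey data, the reverse implication is Theorem B. \qed

\subsection{Examples}

\begin{exs}\label{exs}
We place each example on a torus. Its coefficient is extended as a positive Gevrey function away from the degeneracy described.
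\begin{enumerate}
\item By Corollary \ref{c:explicit}, the Laplacian of \eqref{e:KS} is longitudinally hypoelliptic for every $a>0$. For $a\ge1$ it is not $C^\infty$ hypoelliptic, yet Proposition \ref{p:local} b) holds on every open set.

\item Let $\cD=\langle\partial_x,f\partial_y\rangle$, where $f$ is Gevrey, vanishes exactly on $[-1,0]$, and equals $e^{-1/x}$ for small $x>0$. Near $x=0$ this is the example of \cite{AK} for which $\cU(\cD)$ is not finitely generated. Theorem A applies with $\varpi=2+\log$, and a power of the logarithm is needed.

Indeed, let $v_k$ be the normalised positive ground state of $-\partial_x^2+k^2f^2$. As $k\to\infty$ it converges to the Dirichlet ground state of $[-1,0]$. Its eigenvalue stays bounded, and $v_k'(0)$ has a nonzero limit. On $[2/\log k,3/\log k]$ we have $kf\ge k^{1/2}$, so $v_k$ has $L^2$ norm $O(k^{-1/2})$ there. Thus $v_k'$ must change by a fixed amount on $[0,3/\log k]$, and $\|v_k''\|^2\ge c\log k$. On the other hand, all the norms $\|\Delta^N(v_ke^{iky})\|$ stay bounded. In particular, $\Delta$ is not longitudinally hypoelliptic.

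\item Let $\cD=\langle\partial_x,f\partial_y\rangle$, with $f(x)=e^{-1/x^2}(2+\sin e^{1/|x|})$ near $0$. This function is smooth. The proof of Corollary \ref{c:explicit} shows that \eqref{e:E} holds with $\varpi=2+\log$. On the interval of radius $x^3$ about a small $x>0$, however, $\sup|f'|\ge ce^{1/x}\sup|f|$. So \eqref{e:markov} fails, and $\Delta$ is not longitudinally hypoelliptic. The weight in Theorem B therefore cannot be replaced by the logarithm for all smooth coefficients.
\end{enumerate}
\end{exs}

\end{document}
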